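**GATED DELAY DITHER AND PROVABLE ERASURE OF TIME DELAY SIGNATURES IN LASERS WITH MULTIPLE FEEDBACKS**

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that an arbitrarily narrow random dither of the delays erases the time delay signatures of a high-gain electro-optical laser with any number of feedbacks. The dither is independent of the laser state and makes different feedbacks read the past through disjoint time gates. The residual signature in the autocorrelation is exponentially small in the product of gain and dither width. In the high-gain limit the output is an Ornstein–Uhlenbeck process independent of the delays, so the mutual information and higher-order statistics lose their signatures too. We also find the limit for arbitrary gates, feedback phases and smooth delay modulations. With equal phases and no gates, a peak at the difference of the delays survives these modulations. The gated dither is compatible with global synchronization.

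PACS number(s): 42.55.Px, 42.65.Sf, 05.45.Xt, 05.45.Vx, 02.30.Ks

***Introduction.***—Optical chaos can carry messages over installed fibre [1], but a transmitter whose delay is known can be reconstructed and its message extracted [2]. Delays usually appear as peaks in the autocorrelation coefficient and the mutual information, and a second feedback does not by itself remove them [3]. Kye et al. proposed modulating the delay [4]. Shahverdiev and Shore [5] simulated a laser with two feedbacks and found that a combined chaotic and sinusoidal modulation suppresses both signatures. Other schemes use programmable or intermittently modulated delays [6], digital phase keys [7] or dispersive elements [8].

The evidence for these schemes is numerical or experimental, and analytical treatments replace the laser by a stochastic model [9]. At high gain the output has long been seen to resemble a Gaussian Markov process [10], with signatures that weaken and depend on the bias phase [11]. Its Gaussian statistics, however, have remained conjectural [12]. Randomizing a delay is not automatically helpful either, since it can produce low-dimensional laminar chaos [13].

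Here we prove erasure for the nonlinear equation of [5], with no added noise and no closure assumption. To our knowledge this is the first such proof. It covers any number of feedbacks and statistics of every order. It also yields a necessary and sufficient condition for erasure with two feedbacks.

***Wavelength chaos model.***—The normalized wavelength of a tunable laser diode with $n$ electro-optical loops [14,5] obeys

$$\dot x(t)=-\alpha x(t)+\sum_{j=1}^n m_j\sin^2\big(x(t-\tau_j(t))-\Phi_j\big).\tag{1}$$

Here $\alpha>0$ and $m_j=\beta c_j$, where $c_j>0$, $\sum_jc_j=1$ and $\beta$ is the total gain. Reference [5] uses $\alpha=4$, $(m_1,m_2)=(12,15)$, equal phases and unmodulated delays 3 and 5.

Each $\tau_j$ consists of a nominal delay $d_j(t)$ and a dither. We assume that $0<d_-\le d_j\le d_+$, that $|\dot d_j|\le\mu<1$, and that $\dot d_j$ is uniformly continuous. Let $u_j$ be the inverse of $t\mapsto t-d_j(t)$.

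The dither has a width $a\in(0,1]$ and a hop time $h=\kappa/\beta$, with any fixed $\kappa>0$. Loop $j$ is assigned a *gate*, an interval $G_j\subset[0,1)$ of positive length. On $kh\le t<(k+1)h$ we set $\tau_j(t)=kh-r_{jk}$. The reading times $r_{jk}$ are independent and uniform on the sets

$$\{r:\ 0\le kh-d_j(kh)-r\le a,\quad (r/a \bmod 1)\in G_j\}.\tag{2}$$

Thus $0\le\tau_j(t)-d_j(kh)\le a$. The dither is *ungated* if every $G_j=[0,1)$. The gates are *separated* if their mutual distances on the circle $\mathbb R/\mathbb Z$ are positive.

No delay modulation can move the laser from an equilibrium, so a condition on the initial history is needed. We take a deterministic history on $[-d_+-1,0]$ with $|\dot x|\le\beta$ and $0\le x(0)\le\beta/\alpha$. For some fixed $\ell,\delta_0>0$, we require that

$$\big[\sin^2(x(t+h)-\Phi_1)-\sin^2(x(t)-\Phi_1)\big]^2\tag{3}$$

has mean at least $\delta_0$ on every interval of length $\ell/\beta$ in $[-d_+-1,-h]$. An example is the wavelength sweep $x(t)=x(0)+v\beta t$ with $|v|\le1$ and $v\kappa\notin\pi\mathbb Z$.

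Positive constants $c,C$ may change from line to line and may depend on the fixed data above. They never depend on $\beta$, $a$ or the observation time.

***Analytical results.***—The first result holds at finite gain. Beyond a few dither widths, the covariance shows only the relaxation of the filter.

**Theorem 1.** *Let the gates be separated and put $s_0=3a/(1-\mu)$. There are $c,C>0$ such that, for $\beta a\ge C$, $t\ge d_++2$ and $s\ge s_0$,*

$$\big|\mathrm{Cov}(x(t),x(t+s))-e^{-\alpha(s-s_0)}\mathrm{Cov}(x(t),x(t+s_0))\big|\le C\beta^3(t+s)e^{-c\beta a},\tag{4}$$

*while $\mathrm{Var}\,x(t)\ge c\beta(1-C\beta te^{-c\beta a})$.*

At fixed $a$, the signature is therefore exponentially small in the gain, for an exponentially long time.

The second result determines all joint distributions at high gain. Put

$$X(t)=\frac{2x(t)-\beta/\alpha}{\sqrt\beta},\qquad B_{ij}=c_ic_j\frac{|G_i\cap G_j|}{|G_i||G_j|}\cos2(\Phi_i-\Phi_j),$$

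$$P_j(t,r)=e^{-\alpha(t-u_j(r))}\,u_j'(r)\,\mathbf 1\{u_j(r)\le t\}.$$

**Theorem 2.** *Let the gates be arbitrary. Let $\beta\to\infty$ and $a\to0$, and let $T\ge t_*=(2/\alpha)\ln\beta$ satisfy $\beta a/\ln(\beta T)\to\infty$. There are $D_0,D_1>0$, depending only on $\kappa$ and the $c_j$, with the following property. Define*

$$Q(t,t')=\frac{D_0}{2\alpha}e^{-\alpha|t-t'|}+D_1\sum_{i,j}B_{ij}\int P_i(t,r)P_j(t',r)\,dr.\tag{5}$$

*For fixed real $y_1,\dots,y_p$, uniformly in $t_1,\dots,t_p\in[t_*,T]$,*

$$\mathbb E\exp\Big(i\sum_l y_lX(t_l)\Big)-\exp\Big(-\frac12\sum_{l,l'}y_ly_{l'}Q(t_l,t_{l'})\Big)\to0.$$

*Every moment of $X(t)$ stays bounded, uniformly on $[t_*,T]$.*

The proofs rest on a self-sustaining cycle. Random reading of an oscillating past makes the phase $2x$ a random walk, and that walk supplies an oscillating past for later reading.

We use the fast time $s=\beta t$ and put

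$$\theta(s)=2x(s/\beta),\quad A=\beta a,\quad \varepsilon=\alpha/\beta,\quad R_{jk}=\beta r_{jk},\quad \varphi_j=2\Phi_j+\pi.$$

Throughout, $A$ is large, and hence so is $\beta$. Equation (1) becomes

$$\theta'=b+f,\qquad b=1-\varepsilon\theta,\qquad f(k\kappa+\sigma)=\sum_jc_j\cos(\theta(R_{jk}+\sigma)-\varphi_j)\tag{6}$$

for $0\le\sigma<\kappa$. We have $|f|\le1$ and $|b|\le1$ for $s\ge0$, and $|\theta'|\le2$ everywhere.

*Slot* $k$ is the interval $[k\kappa,(k+1)\kappa)$. Its *shape* is $v_k(\sigma)=\int_0^\sigma f(k\kappa+\sigma')d\sigma'$, and $\Delta_k=v_k(\kappa)$. Let $\mathcal F_k$ be generated by the $R_{jl}$ with $l<k$. Write $\mathbb E_k$ for expectation given $\mathcal F_k$, and $\lambda_k$ for the conditional law of $v_k$.

Slots starting within $\beta d_-/2$ after $k\kappa$ read only the past before $k\kappa$. Consequently:

**(I)** Given $\mathcal F_k$, the shapes $v_l$ of these slots are independent. Their laws $\lambda_l$ are $\mathcal F_k$-measurable. By (2), they differ from $\lambda_k$ by at most $C(l-k)/A$ in total variation.

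Put $g=\cos(\theta-\varphi_1)$. Call slot $k$ *$\delta$-active* if

$$\mathbb E_k\big(g(R_{1k}+\kappa)-g(R_{1k})\big)^2\ge\delta.$$

Activity, too, is determined $\beta d_-/2$ in advance.

**Lemma 1.** *For $\delta>0$ and an integer $p\ne0$ there is $q<1$ such that $|\mathbb E_ke^{ip\Delta_k}|\le q$ for every $\delta$-active slot.*

*Proof.* Given $\mathcal F_k$, $\Delta_k$ is a sum of $n$ independent terms. The first is $y(R_{1k})$, where $y(r)=c_1\int_r^{r+\kappa}g$. The derivative $y'=c_1(g(\cdot+\kappa)-g)$ is bounded by 2 and is 4-Lipschitz. By activity, $|y'|\ge c_1\sqrt{\delta/2}$ on a fraction at least $\delta/8$ of the reading set.

This set consists of at most two intervals. Cut it into pieces of a small length depending only on $c_1,\delta,p$. On each piece containing a point of large derivative, $y'$ has constant sign, $|y'|\ge\frac12c_1\sqrt{\delta/2}$, and $py$ varies by less than 1. The mean of $e^{ipy}$ on such a piece has modulus at most $1-c(\delta,p)$. These pieces have total probability at least $\delta/8-O(1/A)$. ∎

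By (6), for $s$ in slot $k+l$, the phase $\theta(s)$ is an $\mathcal F_k$-measurable term plus $\int_{k\kappa}^se^{-\varepsilon(s-s')}f(s')ds'$. Each full slot contributes its $\Delta$ with error $O(l/\beta)$. Suppose that slots $k,\dots,k+l-1$ are $\delta$-active and $l\le c\beta$, with $c$ small. Then (I) and Lemma 1 give, with a larger $q<1$,

$$|\mathbb E_ke^{i\theta(s)}|\le q^l.\tag{7}$$

Let $\mathcal P$ be the compact set of 2-Lipschitz paths $w$ on $[0,\kappa]$ with $w(0)=0$. Give it the norm $\|w\|=\max_\sigma e^{-4\sigma}|w(\sigma)|$. Distances between laws, written dist, are Wasserstein-1 distances. The local state of the laser is

$$\omega(r)=\big(\theta(r)\bmod2\pi,\ \theta(r+\cdot)-\theta(r)\big).$$

A *free walk* with data $(\lambda,b)$ joins independent shapes of law $\lambda$ end to end and adds a constant drift $b$. Let $S_b\lambda$ be the law of its increment path on $[U,U+\kappa]$, with $U$ uniform on $[0,\kappa]$. This law has stationary increments.

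A *cell* is a group of $N=\lfloor\varrho A/\kappa\rfloor$ consecutive slots. We partition time into cells, and write Leb for the uniform law on the circle.

**Lemma 2.** *Fix $\delta,\eta>0$ and then a sufficiently small $\varrho>0$. Suppose that the first slot $k$ of a cell is $\delta$-active. With conditional probability at least $1-e^{-cA}$, the distribution of $\omega(r)$ over the cell is within $\eta$ of $\mathrm{Leb}\otimes S_{b(k\kappa)}\lambda_k$. Here $c$ depends on $\delta,\eta,\varrho$.*

*Proof.* By the Arzelà–Ascoli and Stone–Weierstrass theorems, it suffices to treat finitely many test functions $F=e^{ip\theta}G(w)$ with $G$ Lipschitz.

Consider the free walk with data $(\lambda_k,b(k\kappa))$ and any initial phase. The expected mean of $F$ over its $l$-th slot equals $\int G\,dS_{b(k\kappa)}\lambda_k$ if $p=0$. It is $O(q^l)$ otherwise, by Lemma 1.

Divide the cell into blocks of $M$ slots. Given its past, each block can be coupled to this walk. By (I) the shapes agree except with probability $O(M\varrho)$, and $b$ varies by $O(\varrho)$ over the cell. Omit the last slot of each block, so that its mean of $F$ is known when the block ends. The conditional expectation of this mean is within $O(1/M+M\varrho)$ of the desired value. Choose $M$ large and then $\varrho$ small, and apply Azuma's inequality to the $\lfloor N/M\rfloor$ blocks. ∎

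**Lemma 3.** *There is $\delta>0$ such that, for $T\ge1$, all slots with $kh\le T$ are $\delta$-active, except with probability at most $C\beta Te^{-cA}$.*

*Proof.* Put $\delta_1=\min(\delta_0/2,1/4)$. Call a cell *regular* if, over that cell, $g$ has variance at least $\delta_1$ and $(g(\cdot+\kappa)-g)^2$ has mean at least $\delta_2$. The constant $\delta_2\le\delta_0$ is chosen below.

Cells inside the initial history are regular. Indeed, by (3) their mean squared increment is at least $4\delta_0-O(1/N)$. It is also at most four times the variance plus $O(1/N)$.

Suppose that all cells inside the reading set of $R_{1k}$ are regular. They cover all but a fraction $O(\varrho)$ of it. Hence slot $k$ is $\delta_2/2$-active, and $g(R_{1k})$ has conditional variance at least $\delta_1/2$.

The first loop contributes $c_1\sigma g(R_{1k})+O(\sigma^2)$ to $v_k(\sigma)$. For small $\sigma$ this contribution is bounded by $\sigma$ and has variance at least $c_1^2\delta_1\sigma^2/4$. Therefore $|\mathbb E_ke^{iv_k(\sigma)}|\le1-c\sigma^2$ for small $\sigma$.

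Under $S_b\lambda_k$, given $U$, the increment $w(\kappa)$ is a copy of $v_k(U)$ plus an independent term. Averaging over $U$ gives $|\mathbb Ee^{iw(\kappa)}|\le1-\delta_3$. Here $\delta_3>0$ depends only on $\delta_1,c_1,\kappa$, and in particular not on $\delta_2$.

Under $\mathrm{Leb}\otimes S_b\lambda_k$, the variance of $g$ is $1/2$ and its mean squared increment is $1-\mathbb E\cos w(\kappa)\ge\delta_3$. Take $\delta_2=\min(\delta_0,\delta_3/2)$. By Lemma 2 with small $\eta$, a cell starting at slot $k$ is regular except with conditional probability $e^{-cA}$. A union bound over the position of the first irregular cell proves the claim with $\delta=\delta_2/2$. ∎

From now on, "active" refers to this $\delta$.

*Proof of Theorem 1.* We have $\dot x=-\alpha x+\beta/2+(\beta/2)f(\beta t)$. By variation of constants, the left side of (4) is at most

$$(\beta/2\alpha)^2\sup|\mathrm{Cov}(f(\beta t'),f(\beta t''))|,$$

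where $0\le t'\le t$ and $t+s_0\le t''\le t+s$.

Consider the product of the term of loop $i$ at $t'$ and the term of loop $j$ at $t''$. Condition on their two reading times. The product is then a combination of $e^{\pm i\theta(s_1)\pm i\theta(s_2)}$ at fixed times $s_1,s_2$, with $s_2\ge\beta/2$.

Moreover $|s_1-s_2|\ge cA$. For $i\ne j$ this follows from separation of the gates. For $i=j$, the reading times differ by at least $(1-\mu)(s_0-h)-a\ge2a-h$.

Take the $l=\lfloor c'A\rfloor$ slots just before the slot of $\max(s_1,s_2)$, with $c'$ small. They lie after both $0$ and $\min(s_1,s_2)$. Condition also on the past before these slots. Fixing the two reading times affects at most two of them. If they are all active, the product estimate behind (7) bounds the conditional expectation by $q^{l-2}$.

Averaging and using Lemma 3 gives

$$|\mathbb Ef(\beta t')f(\beta t'')|\le C\beta(t+s)e^{-cA}.$$

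The same argument bounds $|\mathbb Ef(\beta t'')|$, which proves (4).

For the variance, condition on the past at the first slot boundary after $t-d_-/2$. Then $x(t)$ is a known term plus at least $c\beta$ independent contributions. Lemma 1 gives $\mathrm{Var}\,\Delta_k\ge2(1-q)$ on active slots, so each such contribution has variance at least $c$. Lemma 3 completes the proof. ∎

To identify the limit we need the law of the shapes. Let $\Lambda(\nu_1,\dots,\nu_n)$ be the law of

$$v(\sigma)=\sum_jc_j\int_0^\sigma\cos(\Theta_j+w_j(\sigma'))\,d\sigma',$$

where the $\Theta_j$ are uniform angles, $w_j$ has law $\nu_j$, and all are independent. This law is symmetric under $v\mapsto-v$. The next proof uses the contraction method for distributional equations [15].

**Lemma 4.** *Exactly one law $\nu_*$ on $\mathcal P$ with stationary increments satisfies $\nu_*=S_0\lambda_*$, where $\lambda_*=\Lambda(\nu_*,\dots,\nu_*)$. For each $\eta>0$ there is $t_\eta$ such that*

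$$\mathrm{dist}(\lambda_k,\lambda_*)+|b(k\kappa)|\le\eta\qquad\text{for all }t_\eta\le kh\le T,$$

*except with probability $C\beta Te^{-cA}$, where $c,C$ depend on $\eta$.*

*Proof.* If $\nu_j$ has stationary increments, then $\Theta_j+w_j(\sigma)$ is stationary modulo $2\pi$. A path of law $S_b\Lambda(\nu_1,\dots,\nu_n)$ can therefore be constructed from

$$w'(\sigma)=b+\sum_jc_j\cos(\Theta_j+w_j(\sigma)),$$

with all pairs $(\Theta_j,w_j)$ replaced by independent copies at a uniform time in $[0,\kappa]$. Couple two such constructions using the same angles and the same replacement time. Each loop uses two paths, and $\int_0^\sigma e^{4\sigma'}d\sigma'\le e^{4\sigma}/4$. Hence

$$\mathrm{dist}\big(S_b\Lambda(\nu_1,\dots,\nu_n),S_0\Lambda(\tilde\nu_1,\dots,\tilde\nu_n)\big)\le|b|+\tfrac12\max_j\mathrm{dist}(\nu_j,\tilde\nu_j).\tag{8}$$

Banach's fixed point theorem gives $\nu_*$.

Now apply Lemma 2 with a tolerance $\eta'$ and $\varrho\le\eta'$. By Lemma 3, its conclusion holds for all cells up to time $T$ with the stated probability. For a cell $I$ with first slot $k$, put $\nu_I=S_{b(k\kappa)}\lambda_k$.

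For any slot with $kh\ge d_++2$, the law of $\omega(R_{jk})$ is within $O(\eta')$ of $\mathrm{Leb}\otimes\nu_j$. Here $\nu_j$ is a mixture of the $\nu_I$ over cells in the reading set. Thus

$$\mathrm{dist}(\lambda_k,\Lambda(\nu_1,\dots,\nu_n))=O(\eta').\tag{9}$$

In particular $\mathbb E_k\Delta_k=O(\eta')$. The cell mean of $\theta(r+\kappa)-\theta(r)$ is therefore $\kappa b+O(\eta')$, and $b$ changes across the cell by $-\varepsilon N\kappa(b+O(\eta'))$. Iteration gives $|b(\beta t)|\le Ce^{-\alpha t}+O(\eta')$.

The maps $S_b$ and $\Lambda$ are Lipschitz, and dist is convex under mixtures. So (8) and (9) give

$$\mathrm{dist}(\nu_I,\nu_*)\le\tfrac12\max_{I'}\mathrm{dist}(\nu_{I'},\nu_*)+|b|+O(\eta'),$$

where $I'$ ranges over cells in the preceding $d_++2$ units of $t$. These distances are thus $O(\eta')$ after a time depending only on $\eta'$. Use (9) once more and take $\eta'$ small. ∎

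For $v$ of law $\lambda_*$ put

$$\Delta=v(\kappa),\qquad z=\int_0^\kappa e^{iv(\sigma)}d\sigma,\qquad \gamma=\frac{\mathbb Ez}{1-\mathbb Ee^{i\Delta}},\qquad \xi=z+\gamma(e^{i\Delta}-1).$$

Then $\mathbb E\Delta=\mathbb E\xi=0$. The constants of Theorem 2 are

$$D_0=\frac{\mathbb E\Delta^2}{\kappa},\qquad D_1=\frac{\mathbb E|\xi|^2}{2\kappa}.\tag{10}$$

To see that they are well defined and positive, suppose that $\nu_*$ charges the ball $\|w\|\le\rho$. Taking all angles near $\pi/2$ in the construction above shows that it charges the ball of radius $\rho/2$. So the zero path is in its support, and all linear paths with slope in $[-1,1]$ are in the support of $\lambda_*$. This gives $D_0>0$ and $|\mathbb Ee^{ip\Delta}|<1$ for $p\ne0$. Finally $\xi=\kappa$ at $v=0$, so $D_1>0$.

*Proof of Theorem 2.* The times $t_l$ may depend on $\beta$, which gives the uniformity. Put

$$\psi(t)=\sum_ly_le^{-\alpha(t_l-t)}\mathbf 1\{t_*/2\le t\le t_l\},\qquad \psi_k=\psi(kh),\qquad e_k=\sum_le^{-\alpha|t_l-kh|}.$$

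The $e_k$ are bounded and sum to $O(\beta)$. They change by a bounded factor over a bounded interval of $t$. Since $|X|\le\sqrt\beta/\alpha$,

$$\sum_ly_lX(t_l)=\beta^{-1/2}V+o(1),\qquad V=\int\psi(s/\beta)f(s)\,ds.$$

*Step 1: splitting the drive.* Let $\zeta_k=\Delta_k-\mathbb E_k\Delta_k$. As $\psi$ has bounded variation,

$$V=\sum_k(\psi_k\zeta_k+Y_k)+O(1),\qquad Y_k=\mathrm{Re}\int_{\text{slot }k}We^{i\theta}ds,$$

with the deterministic weight

$$W(s)=\sum_jc_je^{-i\varphi_j}\sum_l\psi_l\,\mathbb P(s-\kappa<R_{jl}\le s).$$

The inner sum has $O(A)$ nonzero terms with probabilities $O(1/A)$. Hence $|W|\le Ce_k$ on slot $k$.

Inside gate $j$, the number of terms is $(1+o(1))Au_j'(s/\beta)/\kappa$. All but $O(1)$ of the probabilities equal $\kappa/(A|G_j|)$. Therefore

$$W(s)=\sum_jc_je^{-i\varphi_j}\frac{\mathbf 1_{G_j}(s/A\bmod1)}{|G_j|}\,\psi(u_j(s/\beta))\,u_j'(s/\beta)+o(e_k).\tag{11}$$

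This holds except within $\kappa$ of a gate edge or within $O(A)$ of the boundedly many jumps of $\psi(u_j(s/\beta))$.

*Step 2: a martingale.* We use Gordin's decomposition [16]. Put $L=\lceil\ln^2\beta\rceil$ and

$$H_k=\sum_{l=0}^L\mathbb E_kY_{k+l},\qquad Z_k=\psi_k\zeta_k+Y_k+H_{k+1}-H_k-\mathbb E_kY_{k+L+1}.$$

Then $Z_k$ is $\mathcal F_{k+1}$-measurable and $\mathbb E_kZ_k=0$. Set $Z_k=0$ from the first $k$ for which one of the slots $k,\dots,k+L+1$ is inactive. This is a stopping time, because activity is known in advance.

Before that time, (7) gives $|H_k|+|H_{k+1}|+|Z_k|\le Ce_k$. Also $\beta q^L\to0$. By Lemma 3 with horizon $2T$,

$$V=\sum_kZ_k+O(1),$$

except with a probability smaller than every power of $1/\beta$. Azuma's inequality and the bound $|X|\le\sqrt\beta/\alpha$ now prove the moment assertion.

*Step 3: the variance.* First consider $M$ slots of the free walk with data $(\lambda_*,0)$. Let $\theta_l$ be the phase at the start of its $l$-th slot. By the definition of $\xi$,

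$$\int_0^{M\kappa}e^{i\theta}ds=\sum_{l<M}e^{i\theta_l}\xi_l-\gamma(e^{i\theta_M}-e^{i\theta_0}).$$

For constant $\psi$ and $W$, the variables $\psi\Delta_l+\mathrm{Re}(We^{i\theta_l}\xi_l)$ are martingale differences. Their second moments equal $\kappa(D_0\psi^2+D_1|W|^2)$ plus terms containing $\mathbb Ee^{i\theta_l}$ or $\mathbb Ee^{2i\theta_l}$. Those terms decay geometrically in $l$, for every initial phase.

Now divide the actual slots into blocks of fixed length $M$. Discard the blocks meeting the exceptional set of (11) or a jump of $\psi$. They contribute $O(M\beta/A+A)=o(\beta)$ to $\sum Z_k^2$. For large $\beta$, blocks before $t_\eta$ contribute nothing.

Consider a remaining block with first slot $k$. Suppose that no stopping occurs up to its end and that the bound of Lemma 4 holds at $k$. Both conditions are $\mathcal F_k$-measurable, and they hold for all these blocks with probability tending to one.

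On the block, $\sum Z_l=\sum(\psi_l\zeta_l+Y_l)+O(e_k)$, and $\psi,W$ are constant up to $o(e_k)$. By (I) and Lemma 4, the block can be coupled to the free walk with expected uniform error $O_M(\eta)+o(1)$. Since the $Z_l$ are orthogonal,

$$\mathbb E_k\sum_{\rm block}Z_l^2=M\kappa\big(D_0\psi_k^2+D_1|W(k\kappa)|^2\big)+e_k^2\big(O(\sqrt M)+O_M(\eta)+o(1)\big).$$

The differences between the block sums of $Z_l^2$ and their conditional means are orthogonal. Their total variance is $O(M\beta)=o(\beta^2)$. Sum over the blocks, and let first $\beta\to\infty$, then $\eta\to0$, then $M\to\infty$. In probability,

$$\frac1\beta\sum_kZ_k^2-\int\big(D_0\psi(t)^2+D_1|W(\beta t)|^2\big)dt\to0.$$

Insert (11). Because $a\to0$, the product of the indicators of gates $i$ and $j$ averages to $|G_i\cap G_j|$. The integral is therefore $\sum y_ly_{l'}Q(t_l,t_{l'})+o(1)$.

*Step 4: conclusion.* We use the following form of the martingale central limit theorem [17]. If the increments are bounded by constants tending to zero, and their squares sum to $\sigma^2+o(1)$ in probability, then their sum tends in law to $N(0,\sigma^2)$. Apply it to $\beta^{-1/2}Z_k$ along any subsequence on which the bounded quantity $\sum y_ly_{l'}Q(t_l,t_{l'})$ converges. ∎

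***Constant and variable time delay systems***

An observer measures time averages along one record, so let $T-t_*\to\infty$ in Theorem 2. Take fixed distinct lags $s_1,\dots,s_p\ge0$ and a function $F$ of polynomial growth that is continuous almost everywhere. Then the average of $F(X(t+s_1),\dots,X(t+s_p))$ over $[t_*,T]$ differs from the average of its Gaussian expectation by $o(1)$ in probability.

Indeed, Theorem 2 with horizon $2T$ applies uniformly to two such groups of times. Since $Q(t,t')$ decays exponentially in $|t-t'|$, the variance of the average tends to zero.

For constant nominal delays, (5) becomes

$$Q(s)=\frac1{2\alpha}\Big[D_0e^{-\alpha|s|}+D_1\sum_{i,j}B_{ij}e^{-\alpha|s-d_j+d_i|}\Big].\tag{12}$$

The measured autocorrelation coefficient thus tends to $C_A(s)=Q(s)/Q(0)$. The mutual information from any fixed finite histogram of $X$ tends to that of the corresponding Gaussian pair. On refining the histogram, it tends to $J(s)=-\frac12\log_2(1-C_A(s)^2)$.

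**Corollary.** *For constant nominal delays, the following hold in this limit.*

*(a) With disjoint gates, for any $n$ and any phases, $X$ is an Ornstein–Uhlenbeck process whose law does not depend on the delays. At all nonzero lags,*

$$C_A(s)=e^{-\alpha|s|},\qquad J(s)=-\tfrac12\log_2\big(1-e^{-2\alpha|s|}\big).$$

*All the time averages above are independent of the delays. No test based on a fixed number of samples of $X$, digitized with fixed finite resolution, distinguishes two sets of delays better than chance.*

*(b) With two unequal delays, the signature is absent if and only if*

$$|G_1\cap G_2|\cos2(\Phi_1-\Phi_2)=0.\tag{13}$$

*Otherwise $C_A$ has a cusp at lag $|d_2-d_1|$.*

*Proof.* Disjoint gates make $B$ diagonal, and (12) then contains no delay. The laws of the digitized samples live on a finite set and have the same limit, so their total variation distance tends to zero. For (b), the only terms of (12) containing the delays have coefficient $D_1B_{12}/2\alpha$, and $D_1>0$. ∎

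Part (a) includes correlations of every order and permutation entropies. Part (b) shows that phases in quadrature can replace gating for two loops. This is akin to the orthogonal codes obtained numerically from two modulators in [18].

The peak left without gates is large. Put $\Gamma=\sum c_j^2\le1$ and take $\kappa\le1$. Independence of the angles gives $\mathbb E\Delta^2\le\kappa^2\Gamma/2$. By symmetry $\gamma$ is real, and $|v(\sigma)|\le\sigma$ gives

$$\gamma\ge\frac{2\sin\kappa}{\mathbb E\Delta^2},\qquad |\sin\Delta|\ge|\Delta|\frac{\sin\kappa}{\kappa},\qquad |\mathrm{Im}\,z|\le\frac12.$$

Hence

$$\|\mathrm{Im}\,\xi\|_{L^2}\ge\frac{2\sqrt2\sin^2\kappa}{\kappa^2\sqrt\Gamma}-\frac12\ge\frac3{2\sqrt\Gamma},\qquad\text{so}\qquad \frac{D_0}{D_1}\le\frac{4\kappa^2\Gamma^2}{9}.$$

Take the gain ratio $12:15$, equal phases, $\alpha=4$ and delays 3 and 5, as in [5]. Ungated dither then gives

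$$C_A(2)\ge\frac{c_1c_2}{\Gamma+4\Gamma^2/9+2c_1c_2e^{-8}}>0.39.$$

Disjoint gates of the same total dither width give $C_A(2)=e^{-8}<0.0004$.

Next let the nominal delays vary. Integrating (5) over $t$ shows that the measured autocovariance is, up to $o(1)$,

$$\frac1{2\alpha}\Big[D_0e^{-\alpha|s|}+D_1\sum_{i,j}B_{ij}\big\langle u_i'u_j'\,e^{-\alpha|s-u_j+u_i|}\big\rangle\Big],\tag{14}$$

where the brackets average over $r\in[t_*,T]$. With disjoint gates we again obtain $C_A(s)=e^{-\alpha|s|}$. Changing variables to $u_j(r)$ in (5) shows further that the whole limit law depends on $d_j$ only through $\dot d_j$. The mean delays drop out.

With equal phases and no gates, the peak persists. Suppose that $|d_j(t)-d_j^0|\le\vartheta$. Then $|u_2-u_1-(d_2^0-d_1^0)|\le2\vartheta$, while $u_1'\ge1/(1+\mu)$ and $\langle u_2'\rangle\to1$. At lag $d_2^0-d_1^0$, the cross term of (14) therefore keeps at least the fraction

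$$\frac{e^{-2\alpha\vartheta}}{1+\mu}$$

of its unmodulated height.

The modulations of [5] are $0.03\sin(0.006t)$, $0.03x_1(t)$ and $0.03x_1(t)\sin(0.006t)$. Here $x_1$ is a constant-delay solution at $\beta=27$. On its attractor $0\le x_1\le27/4$ and $|\dot x_1|\le27$, so $\vartheta\le0.2025$ and $\mu\le0.82$. If these waveforms are kept fixed as the gain grows, each leaves more than a tenth of the cross term. This limit statement does not contradict the undithered simulations at $\beta=27$.

***Synchronization properties***

Let the receiver share the dither sequence and have one coupling for each loop. With $x_{\tau_j}=x(t-\tau_j(t))$,

$$\dot y=-\alpha y+\sum_j\big[(m_j-K_j)\sin^2(y_{\tau_j}-\Phi_j)+K_j\sin^2(x_{\tau_j}-\Phi_j)\big].\tag{15}$$

For unidirectional coupling, $x$ obeys (1). For bidirectional coupling, it obeys (15) with $x$ and $y$ exchanged. In both cases the synchronized motion obeys (1).

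Put $\bar m=\sum_j|m_j-K_j|$ in the first case and $\bar m=\sum_j|m_j-2K_j|$ in the second. Since $\sin^2$ is 1-Lipschitz, the upper right derivative of the error $E=|y-x|$ satisfies

$$D^+E(t)\le-\alpha E(t)+\bar m\sup_{[t-d_+-a,\,t]}E.$$

If $\bar m<\alpha$, Halanay's inequality [19] gives $E(t)\le e^{-\chi t}\sup_{t'\le0}E(t')$. Here $\chi>0$ solves $\chi=\alpha-\bar me^{\chi(d_++a)}$. This standard criterion holds for every realization of the dither, so erasure is compatible with global exponential synchronization. It does not cover the parameters simulated in [5], where only one loop is coupled.

The erasure theorems also have limits. They require a large product $\beta a$ and a hop time of order $1/\beta$, and we have not evaluated the constants at $\beta=27$. The corollary concerns resolution proportional to the standard deviation of the output. It does not cover an observer who resolves individual fringes of the nonlinearity, or who amplifies vanishing corrections over very long records. The Gaussian conjectures for undithered delays [12] remain outside its scope.

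In summary, gated dither makes the autocorrelation signatures of a multiple-feedback laser exponentially small and removes the delays from its entire high-gain limit law. Equations (12) and (14) give the signature left by any other choice of gates, phases and admissible modulations. For two feedbacks, (13) is the exact condition for erasure.
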